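\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Continuity and discontinuity of solutions of some infinitely degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weak solutions of $\dv(A\nabla u)=0$ in dimension $n\ge3$, where $A$ is measurable and comparable with $\mathrm{diag}(1,\dots,1,f(x_1)^2)$, and $f$ vanishes to infinite order at zero. For $f=\exp(-|x_1|^{-\sigma})$, $0<\sigma<1$, solutions are known to be locally bounded. We show that for every such $\sigma$ they can be discontinuous, and we locate the loss of continuity by two Dini-like conditions. For $f=|x_1|^{(\ln\ln1/|x_1|)^\theta}$ all solutions are continuous if $\theta<1$, while bounded discontinuous solutions exist if $\theta>1$. The positive result comes from a local energy method, and the negative one from a barrier built on a planar quasiregular map.
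\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain containing the origin. We write its points as $x=(t,z,y)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$. Our subject is the interior regularity of weak solutions of
\begin{equation}\label{eq}
\dv(A(x)\nabla u)=0\quad\text{in }\Omega,
\end{equation}
where $A$ is a symmetric measurable matrix such that, for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}|D_f\zeta|^2\le A(x)\zeta\cdot\zeta\le\Lambda|D_f\zeta|^2\quad\forall\,\zeta\in\mathbb R^n,\qquad
D_f=\mathrm{diag}(1,\dots,1,f(t)).
\end{equation}
The function $f\ge0$ is even and continuous, and vanishes only at $t=0$. Away from the hyperplane $\{t=0\}$ solutions are continuous by the De Giorgi--Nash--Moser theorem. When $f$ is a power of $|t|$, Franchi and Lanconelli \cite{FL} proved H\"older continuity across the hyperplane too. When $f$ is flat at zero, the balls of the associated metric lose the doubling property and these methods break down. The smooth model $\partial_t^2+\Delta_z+f(t)^2\partial_y^2$ is nevertheless well understood. For smooth $f$ increasing on $t>0$, Kusuoka and Stroock \cite{KS} showed that it is hypoelliptic exactly when $t\ln f(t)\to0$.

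For measurable coefficients the theory is due to Korobenko, Rios, Sawyer and Shen. Their results include the following two statements.

\begin{proposition}[\cite{KRSS}]
Let $f(t)=\exp(-|t|^{-\sigma})$. If $0<\sigma<1$, weak solutions of \eqref{eq}, \eqref{ell} are locally bounded. This range of $\sigma$ cannot be enlarged.
\end{proposition}

\begin{proposition}[\cite{KRSS}]
Let $f(t)=|t|^{(\ln\ln\ln1/|t|)^\sigma}$ near zero, with $0<\sigma<1$. Then weak solutions of \eqref{eq}, \eqref{ell} are continuous.
\end{proposition}

In the plane, where the variable $z$ is absent, Korobenko and Sawyer \cite{KoSa} removed the restriction on the rate of degeneracy in Proposition~1.2. For $n\ge3$ we know of no result, positive or negative, in the wide range between the two propositions. The main question is whether the solutions of Proposition~1.1 are continuous, as the smooth and planar cases suggest. Continuity is also the hypothesis under which Rios, Sawyer and Wheeden \cite{RSW} prove smoothness for a class of infinitely degenerate quasilinear equations. We answer this question in the negative and find the scale on which continuity is lost.

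We start from the local energy scheme that Belaud and Shishkov \cite{BS} devised for extinction in parabolic equations with a flat absorption potential. Each round of that scheme confines the solution to a thin neighbourhood of the degeneracy set, and then uses the Poincar\'e inequality there to get fast exponential decay. The times spent in the rounds add up to a Dini integral. For \eqref{eq} we confine a super-level set instead of the support, and distance along $\{t=0\}$ takes the place of time.

The degeneracy is measured by the reciprocal of the local order of vanishing of $f$,
\[
\omega(t)=\frac{f(t)}{t f'(t)}.
\]
We assume, for some $t_*>0$:
\begin{itemize}
\item[$(A_1)$] $f\in C^2((0,t_*])$ and $f'>0$ on $(0,t_*]$;
\item[$(A_2)$] $0\le t\omega'(t)/\omega(t)\le\sigma$ on $(0,t_*]$, with a constant $\sigma<1$;
\item[$(A_3)$] $\omega(t)\to0$ as $t\to0$.
\end{itemize}

\begin{theorem}\label{T1}
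Let $(A_1)$--$(A_3)$ hold. Then weak solutions of \eqref{eq}, \eqref{ell} are locally bounded. Moreover, there is $C_*=C_*(n,\Lambda,\sigma)$ such that they are all continuous if
\begin{equation}\label{div}
\int_0^{t_*}\exp\Big(-\frac{C_*}{\omega(t)}\Big)\frac{dt}t=\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $(A_1)$--$(A_3)$ hold, and suppose that for some $\alpha\in(0,1)$
\begin{equation}\label{dini}
\int_0^{t_*}\exp\Big(-\frac1{\omega(t)^\alpha}\Big)\frac{dt}t<\infty.
\end{equation}
Then in a neighbourhood of the origin there are a matrix $A$, satisfying \eqref{ell} with $\Lambda=\Lambda(\alpha)$, and a weak solution $u$ of \eqref{eq} with $|u|\le1$, whose essential oscillation is at least $1$ in every neighbourhood of the origin.
\end{theorem}

\begin{remark}
For $f=\exp(-|t|^{-\sigma})$ we have $\omega=t^\sigma/\sigma$. So Theorem~\ref{T2} gives a bounded discontinuous solution for every $\sigma\in(0,1)$. For
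\[
f(t)=|t|^{(\ln\ln1/|t|)^\theta},\qquad\theta>0,
\]
conditions $(A_1)$--$(A_3)$ hold and $1/\omega\sim(\ln\ln1/t)^\theta$. Hence all solutions are continuous if $\theta<1$, which improves Proposition~1.2 by one logarithm. If $\theta>1$, then \eqref{dini} holds with any $\alpha\in(1/\theta,1)$, and continuity fails. The critical exponent is therefore $\theta=1$. The two theorems do not decide the endpoint $\theta=1$ itself.
\end{remark}

\section{The proof of Theorem 1.1}

We put $\nabla_fu=(u_t,\nabla_zu,fu_y)$. Let $W_f(\Omega)$ be the space of $u\in L_2(\Omega)$ with $\nabla_fu\in L_2(\Omega)$, where $fu_y$ means the distribution $(fu)_y$. Let $W_f^0(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in it. Mollifying first in $(z,y)$ and then in $t$ shows that smooth functions are locally dense in $W_f$, so the usual chain and truncation rules hold.

\begin{definition}
A function $u\in W_{f,\rm loc}(\Omega)$ is a weak solution of \eqref{eq} if
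\[
\int_\Omega A\nabla u\cdot\nabla\phi\,dx=0\qquad\forall\,\phi\in C_0^\infty(\Omega).
\]
It is a subsolution (supersolution) if this integral is $\le0$ $(\ge0)$ for all $\phi\ge0$.
\end{definition}

Set $\delta(t)=t\omega(t)$. By $(A_1)$ and $(A_2)$,
\begin{equation}\label{om}
(\ln f)'=\frac1\delta,\qquad \Big(\frac tr\Big)^\sigma\omega(r)\le\omega(t)\le\omega(r)\quad(0<t\le r\le t_*).
\end{equation}
In particular $\delta$ increases and $\delta(2t)\le4\delta(t)$. By $(A_3)$ we may assume that $\omega\le1/8$ and $t_*\le1$. In this section $c,C$ denote positive constants depending only on $n,\Lambda,\sigma$.

For $x_0=(t_0,z_0,y_0)$ with $t_0\ne0$ small, let
\[
\mathcal B(x_0)=\{|t-t_0|<\delta(|t_0|),\ |z-z_0|<\delta(|t_0|),\ |y-y_0|<\delta(|t_0|)f(t_0)\}.
\]
In this box $e^{-4}\le f(t)/f(t_0)\le e^4$, so \eqref{eq} is uniformly elliptic there after scaling. The local maximum principle and Harnack inequality of Moser \cite{Mo} (see also \cite[Ch.~8]{GT}) give
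\begin{equation}\label{moser}
\sup_{\frac12\mathcal B}v^2\le\frac C{|\mathcal B|}\int_{\mathcal B}v^2\,dx,\qquad
\sup_{\frac12\mathcal B}u\le C\inf_{\frac12\mathcal B}u
\end{equation}
for nonnegative subsolutions $v$ and nonnegative solutions $u$ in $\mathcal B=\mathcal B(x_0)$. We always take solutions to be continuous on $\{t\ne0\}$.

Given a small $r>0$ and a constant $K\ge3$, to be fixed in Lemma~\ref{rounds}, we define
\[
R=R(r)=\frac{Kr}{\omega(r)},\qquad d(x)=\max\Big\{|z|,\frac{|y|}{f(r)}\Big\},\qquad Q(r,\rho)=\{|t|<r,\ d<\rho\},
\]
\[
\Sigma_r=\{|t|=r,\ d\le R\},\qquad Q_r^*=\{|t|<3r,\ |z|<2R,\ |y|<2Rf(3r)\}.
\]
Note that $|\nabla_fd|\le1$ for $|t|\le r$, and that $R(r)\to0$ as $r\to0$ because $\sigma<1$.

\begin{lemma}\label{decay}
There is $M=M(\Lambda)\ge1$ with the following property. Let $0<\tau\le r$, and let $v\ge0$ be a subsolution of class $W_f$ in $\{|t|<2r,\ d<\rho\}$ which vanishes for $|t|\ge\tau$. Then the energy function $I(\rho')=\int_{\{d<\rho'\}}v^2dx$ satisfies
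\[
I(\rho-kM\tau)\le e^{-k}I(\rho),\qquad k=1,2,\dots
\]
\end{lemma}

\begin{proof}
Test with $\eta^2v$, where $\eta=\min\{1,(\rho-d)_+/(M\tau)\}$. Since $\eta$ does not depend on $t$, the Poincar\'e inequality on $(-\tau,\tau)$ gives
\[
I(\rho-M\tau)\le4\tau^2\int\eta^2v_t^2\,dx\le C(\Lambda)\tau^2\int|\nabla_f\eta|^2v^2dx\le C(\Lambda)M^{-2}I(\rho).
\]
Choose $M$ so that $C(\Lambda)M^{-2}\le e^{-1}$ and iterate.
\end{proof}

\begin{lemma}\label{rounds}
There is $K=K(n,\Lambda,\sigma)$ such that, for small $r$, every solution $u$ in $Q_r^*$ with $u\le0$ on $\Sigma_r$ satisfies
\begin{equation}\label{sup}
u\le\frac12\bigg(\frac1{|Q(r,R)|}\int_{Q(r,R)}u_+^2\,dx\bigg)^{1/2}\quad\text{a.e. in }Q(r,R/2).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the mean value in \eqref{sup} equals $1$. Write $\omega=\omega(r)$ and set
\[
r_j=2^{-j}r,\qquad k_j=\tfrac12(1-2^{-j}),\qquad R_0=R,\qquad R_{j+1}=R_j-(N_j+1)Mr_j,
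\]
with positive integers $N_j$ chosen below. We prove by induction that
\begin{equation}\label{ind}
u\le k_j\quad\text{on }\{r_j\le|t|\le r,\ d<R_j\}.
\end{equation}
For $j=0$ this is the hypothesis.

Suppose that \eqref{ind} holds. Let $v=(u-k_j)_+$ for $|t|<r_j$ and $v=0$ for $|t|\ge r_j$. This is a subsolution in $\{|t|<2r,\ d<R_j\}$. Indeed, $u$ is continuous near $|t|=r_j$, so $(u-k_j-\varepsilon)_+$ vanishes near these faces, and we can let $\varepsilon\to0$. Lemma~\ref{decay} yields
\[
I(R_j-N_jMr_j)\le e^{-N_j}|Q(r,R)|\le Ce^{-N_j}R^nf(r).
\]
If $r_{j+1}\le|t_0|\le r_j$ and $d(x_0)<R_{j+1}$, then $\mathcal B(x_0)\subset\{d<R_j-N_jMr_j\}$. By \eqref{moser},
\begin{equation}\label{pt}
v(x_0)^2\le Ce^{-N_j}\Big(\frac R{\delta(r_{j+1})}\Big)^n\frac{f(r)}{f(r_{j+1})}.
\end{equation}
From \eqref{om} we have
\[
\frac R{\delta(r_{j+1})}\le\frac{4^{j+1}K}{\omega^2},\qquad
\ln\frac{f(r)}{f(r_{j+1})}\le\frac{(j+1)2^{\sigma(j+1)}}\omega .
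\]
So the right-hand side of \eqref{pt} is at most $4^{-j-2}$ for some
\[
N_j\le C(j+1)2^{\sigma j}\omega^{-1}\ln K.
\]
Since $k_{j+1}-k_j=2^{-j-2}$, this gives \eqref{ind} for $j+1$.

Because $\sigma<1$, the total distance spent in all rounds is
\[
\sum_{j\ge0}(N_j+1)Mr_j\le\frac{Cr\ln K}\omega\sum_{j\ge0}(j+1)2^{-(1-\sigma)j}\le\frac R2
\]
if $K$ is large enough. Thus $R_j\ge R/2$ for all $j$, and \eqref{ind} implies \eqref{sup}.
\end{proof}

From now on $K$ is fixed. The two faces forming $\Sigma_r$ are long and are separated by the degeneracy set. We compare the values of a solution on them by averaging its logarithm in $y$.

\begin{lemma}\label{harn}
There is $C_*=C_*(n,\Lambda,\sigma)$ such that, for small $r$, every solution $u\ge0$ in $Q_r^*$ satisfies
\[
\max_{\Sigma_r}u\le e^{C_*/\omega(r)}\min_{\Sigma_r}u.
\]
\end{lemma}

\begin{proof}
Adding a small constant, we may assume $\inf u>0$. Put $\omega=\omega(r)$, $\delta=\delta(2r)$ and $h=\delta f(2r)/2$. By \eqref{om}, $f(2r)\ge2^{1/(2\omega)}f(r)$. Hence $Rf(r)\le h$ for small $r$. Define
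\[
\bar v(t,z)=\frac1{2h}\int_{-h}^h\ln u(t,z,y)\,dy,
\]
and let $\bar v_B$ be the mean of $\bar v$ over a ball $B\subset\mathbb R^{n-1}$.

Let $(\pm r,z,y)\in\Sigma_r$. We join it to $(\pm2r,z,y)$ by a chain of at most $C/\omega$ boxes in which \eqref{moser} applies. The latter point lies in the closure of $\frac12\mathcal B(\pm2r,z,0)$, and so does $B_{\delta/2}(\pm2r,z)\times(-h,h)$. Therefore
\begin{equation}\label{face}
|\ln u(\pm r,z,y)-\bar v_{B_{\delta/2}(\pm2r,z)}|\le C/\omega .
\end{equation}

Now consider the following balls $B$, all with $|z|\le R$:
\begin{itemize}
\item[(i)] $B_{\delta/2}(t,z)$ with $|t|\le2r$;
\item[(ii)] $B_\rho(0,z)$ with $\delta/2\le\rho\le r/2$.
\end{itemize}
For each of them the radius $\rho$ satisfies $\rho\sup_{2B}f\le Ch$. Test the equation with $\eta^2/u$, where $\eta=1$ on $B\times(-h,h)$, $\eta=0$ outside $2B\times(-2h,2h)$ and $|\nabla_f\eta|\le C/\rho$. We get
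\[
\int_B|\nabla\bar v|^2\,dtdz\le\frac1{2h}\int\eta^2|\nabla_f\ln u|^2dx\le C\rho^{-2}|B|.
\]
By the Poincar\'e inequality, $|\bar v_{B'}-\bar v_B|\le C$ for every ball $B'\subset B$ of radius at least $\rho/2$.

We pass from $B_{\delta/2}(\pm2r,z)$ to $B_{\delta/2}(0,z)$ through at most $C/\omega$ balls of type (i). We then reach $B_{r/2}(0,z)$ through at most $C\ln(1/\omega)$ concentric balls. Finally we reach $B_{r/2}(0,0)$ through at most $CR/r\le C/\omega$ balls of radius $r/2$. Together with \eqref{face}, this gives $|\ln u-\bar v_{B_{r/2}(0,0)}|\le C/\omega$ on $\Sigma_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Only points of $\{t=0\}$ need attention, and by translation in $(z,y)$ we may consider the origin. Put $Q_r=Q(r,R(r)/2)$. A solution $u$ is bounded on the compact set $\Sigma_r\subset\{t\neq0\}$. Applying Lemma~\ref{rounds} to $\pm u-\max_{\Sigma_r}|u|$, we see that $u$ is bounded in $Q_r$.

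Fix $\Gamma\ge3$ with $\Gamma^{1-\sigma}\ge4$. Then $R(\Gamma r)\ge4R(r)$, so $Q_r^*\subset Q_{\Gamma r}$. Suppose that $0\le u\le1$ in $Q_{\Gamma r}$. Replacing $u$ by $1-u$ if necessary, we have $\max_{\Sigma_r}u\ge1/2$. By Lemma~\ref{harn},
\[
u\ge m:=\tfrac12e^{-C_*/\omega(r)}\quad\text{on }\Sigma_r.
\]
Since $(m-u)_+\le m$, Lemma~\ref{rounds} applied to $m-u$ gives $u\ge m/2$ in $Q_r$. Hence every solution satisfies
\[
\osc_{Q_r}u\le\Big(1-\tfrac14e^{-C_*/\omega(r)}\Big)\osc_{Q_{\Gamma r}}u .
\]
As $\omega$ is monotone, \eqref{div} implies $\sum_k\exp(-C_*/\omega(\Gamma^{-k}r))=\infty$. So the oscillation of $u$ over $Q_r$ tends to zero with $r$. This holds at every point of $\Omega\cap\{t=0\}$, and thus $u$ has a continuous representative.
\end{proof}

\section{Loss of continuity under the Dini condition \eqref{dini} via a quasiregular barrier}

Here we prove Theorem~\ref{T2}. It is enough to take $n=3$, since further variables $z_i$ on which nothing depends can be added afterwards.

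The proof of Lemma~\ref{rounds} allows the influence of boundary data to travel a distance $r/\omega(r)$ along a layer of thickness $r$. We construct coefficients for which it does travel a distance $r/\omega(r)^{1-\beta}$, with $\beta$ arbitrarily small. We prescribe a barrier and its flux first, and recover the matrix from them. Producing rough coefficients from a singular doubling measure and its quasiconformal extension is an idea of Caffarelli, Fabes and Kenig \cite{CFK}. That rough coefficients can create a large effective drift, and so destroy continuity estimates, was shown for parabolic equations by Chen and Safonov \cite{CS}.

Fix $\beta\in(0,1-\alpha)$ and let $\Theta$ be the map of Lemma~\ref{block}. Choose $C_0$ so that $|\Theta(z,\xi)-z-i\xi|\le C_0$. In this section $c,C,c_i,C_i$ depend only on $\beta$. Two further parameters will be chosen in this order: a large $L\ge1$, and a small $s_0$, which is a power of $2$ with $8L\omega(2s_0)\le1$.

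Put
\[
Y(t)=\int_0^tf(\tau)\,d\tau,\qquad s(y)=Y^{-1}(|y|),\qquad\lambda(x)=\max\{|t|,s(y)\},
\]
\[
D=\{\lambda<s_0,\ |z|<1\},\qquad D_+=D\cap\{z>0\}.
\]
Since $f=\delta f'$ and $\delta$ increases, we have $Y\le\delta f$. Also $|\nabla_f\lambda|\le1$. The function $\lambda$ will act as a time variable.

For $0<s\le2s_0$ let $r=r(s)$ be the power of $2$ with $4r<s\le8r$, and define
\[
\ell(s)=\max\{L\delta(8r),\ 2|s-6r|-2r\},\qquad
V(s)=\max\{1,(r/\ell(s))^{1-\beta}\},\qquad Z(s)=\int_0^sV.
\]
On each interval $(4r,8r]$ we have
\begin{equation}\label{lprop}
L\delta(s)\le\ell\le2r\le s,\qquad|\ell'|\le2,\qquad 1\le V\le\max\{1,r/\ell\}.
\end{equation}
Near both ends of this interval $\ell\ge r$, so $V$ is continuous. On $[5r,7r]$ we have $\ell=L\delta(8r)$. Using the latter fact on the preceding interval $(2r,4r]$, and the monotonicity of $\omega$, we obtain
\begin{equation}\label{Z}
V(s)\le\omega(s)^{\beta-1},\qquad Z(s)\ge\frac s8\big(8L\omega(s)\big)^{\beta-1}.
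\end{equation}
By \eqref{om}, $Z(s)\le s/((1-\sigma)\omega(s))\to0$ as $s\to0$. We may assume $Z(2s_0)\le1$.

The profile of the barrier is a sum of exponential waves, one for each scale, all moving with speed $V(s)$:
\[
P(X,s)=\int_s^{2s_0}\exp\Big(-\frac{X+Z(\rho)-Z(s)}\rho\Big)\frac{V(\rho)}\rho\,d\rho .
\]

\begin{lemma}\label{profile}
For $0<s\le s_0$ and $X\ge-C_0s$ we have $P_X<0$ and
\begin{equation}\label{P1}
ce^{-X/s}\le P\le Cs^{-1},\qquad|P_X|\le Cs^{-2},
\end{equation}
\begin{equation}\label{P2}
s|P_{XX}|\le|P_X|,\qquad|P_s|+s|P_{Xs}|\le CV(s)|P_X|.
\end{equation}
If $X\ge Z(s)$, then $P(X,s)\le\varepsilon(s_0)$, where $\varepsilon(s_0)\to0$ as $s_0\to0$ for fixed $L$.
\end{lemma}

\begin{proof}
The exponential in the integral is at most $e^{C_0}$, which gives the upper bounds in \eqref{P1}. The bound for $P_{XX}$ holds because $\rho\ge s$. For $s\le\rho\le2s$ we have $e^{-X/\rho}\ge e^{-C_0}e^{-X/s}$. Since $V\ge1$,
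\[
\int_s^{2s}e^{-(Z(\rho)-Z(s))/s}V(\rho)\,d\rho=s\big(1-e^{-(Z(2s)-Z(s))/s}\big)\ge s(1-e^{-1}).
\]
So both $P$ and $s|P_X|$ are at least $ce^{-X/s}$. The rest of \eqref{P2} follows from
\[
P_s=V(s)\big(|P_X|-s^{-1}e^{-X/s}\big),\qquad P_{Xs}=V(s)\big(s^{-2}e^{-X/s}-P_{XX}\big).
\]
Finally, let $X\ge Z(s)$. By \eqref{Z} and $1-\beta>\alpha$, for small $s_0$,
\[
P(X,s)\le\int_0^{2s_0}e^{-Z(\rho)/\rho}V(\rho)\frac{d\rho}\rho\le\int_0^{2s_0}\exp\big(-\omega(\rho)^{-\alpha}\big)\frac{d\rho}\rho=:\varepsilon(s_0).
\]
This tends to zero by \eqref{dini}.
\end{proof}

\begin{lemma}\label{barrier}
There are $L$, $\Lambda$ and $c_1>0$, depending only on $\beta$, with the following property. For all small $s_0$ there exist a symmetric measurable matrix $A$ satisfying \eqref{ell} in $D_+$ and a positive supersolution $w\in W_f(D_+)$ such that
\[
w\ge c_1\ \text{ where }z\le\lambda,\qquad w\le\varepsilon(s_0)\ \text{ in }U,
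\]
where $U=D_+\cap\{|t|<s(y),\ z>Z(s(y))+C_0s(y)\}$.
\end{lemma}

\begin{proof}
We construct $w$, a vector field $j=(j_1,j_2,j_3)$ and a function $H>0$ such that
\begin{equation}\label{cone}
|j|+|\nabla_fw|\le CH,\qquad j\cdot\nabla_fw\ge cH^2\quad\text{a.e.},
\end{equation}
\begin{equation}\label{super}
\dv(j_1,j_2,fj_3)\le0\quad\text{in the sense of distributions}.
\end{equation}
Lemma~\ref{matrix} then provides a measurable, uniformly elliptic symmetric matrix $a$ with $a\nabla_fw=j$. The matrix $A=D_faD_f$ satisfies \eqref{ell}, and \eqref{super} says that $w$ is a supersolution.

We work in $t>0$, $y>0$ and extend $w$ evenly in $t$ and $y$, with $j$ reflected accordingly. The surface $y=Y(t)$ divides this quadrant into two regions.

\medskip\noindent
{\it Step 1: the region $0<t<s=s(y)$.} With $r=r(s)$ and $\xi=s-t+\ell(s)$, define real functions $X$, $X^*$ and $q$ by
\[
X+iX^*=r\,\Theta\Big(\frac zr,\frac\xi r\Big)-i(s+\ell(s)),\qquad q=\Big|\Theta_z\Big(\frac zr,\frac\xi r\Big)\Big| .
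\]
Then $|X-z|\le C_0s$ and $|X^*|\le Cs$, so Lemma~\ref{profile} applies for $z>0$. Wherever $\xi\ge r$ we have $X=z$, $X^*=-t$ and $q=1$. This is the case near $t=0$ and near the jumps of $r(s)$, so these jumps cause no discontinuity. Set
\[
w=P(X,s),\qquad\Psi=P_X(X,s)X^*,\qquad j=(\Psi_z,-\Psi_t,0),\qquad H=|P_X(X,s)|\,q .
\]
For each $y$ the field $j$ is divergence free in $(t,z)$, and $j_1=0$ on $t=0$. By Lemma~\ref{block}(b) and \eqref{P2}, $|j|+|w_t|+|w_z|\le CH$. The terms containing $P_{XX}$ cancel in the scalar product, and we get
\[
j\cdot\nabla_fw=P_X^2\,(X^*_zX_t-X^*_tX_z)=P_X^2\,\im(\overline{\Theta_z}\Theta_\xi)\ge cH^2 .
\]
It remains to bound
\[
f(t)w_y=\frac{f(t)}{f(s)}\,(P_XX_s+P_s).
\]
Here $|X_s|\le Cq$ and $|P_s|\le CV(s)|P_X|$. By \eqref{om} and \eqref{lprop},
\[
\frac{f(s)}{f(t)}\ge\exp\frac{s-t}{\delta(s)}\ge\frac\xi\ell.
\]
Moreover $V(s)\ell/\xi\le Cq$. For $\xi\le r$ this follows from Lemma~\ref{block}(c), and for $\xi\ge r$ from \eqref{lprop}. Hence $|fw_y|\le CH$, and \eqref{cone} holds in this region.

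We also record the flux on the interface $t=s$, where $\xi=\ell$. Write $\Theta_z=q(\mu+i\tau)$ there, so that $\mu^2+\tau^2=1$. By Lemma~\ref{block}(d), $\tau\le\sqrt3/2$. We have
\[
-\Psi_z=-P_XX_z^*-P_{XX}X_zX^*\le H(\tau+C_1|\mu|).
\]
If $|\mu|<1/2$, then necessarily $\tau<-\sqrt3/2$. So we can fix $B=B(\beta)$ such that $\tau+C_1|\mu|-B\mu^2\le-1/2$ in all cases. Thus
\begin{equation}\label{flux}
-\Psi_z\le\big(B\mu^2-\tfrac12\big)H\quad\text{on }t=s(y).
\end{equation}

\medskip\noindent
{\it Step 2: the region $0<y<Y(t)$.} Here $X,q,\mu,H$ denote the values of these functions at the interface point $(t,z,Y(t))$. They are locally Lipschitz functions of $(t,z)$. We write $\ell=\ell(t)$ and $V=V(t)$. By Lemma~\ref{block} and \eqref{lprop},
\[
|\nabla X|+V\le Cq,\qquad q\le Ct/\ell,\qquad|\nabla q|+q|\nabla\mu|\le Cq/\ell .
\]
Together with \eqref{P2}, this gives
\begin{equation}\label{slow}
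|\nabla H|+H|\nabla\mu|\le\frac{CH}\ell\le\frac{CH}{L\delta(t)} .
\end{equation}
Define
\[
w=P(X,t)+H\,\frac{Y(t)-y}{f(t)} .
\]
This agrees with Step 1 on the interface. Since $Y\le\delta f$, the factor $(Y-y)/f$ lies in $[0,\delta]$, and its derivative in $t$ lies in $[0,1]$. So \eqref{P2} and \eqref{slow} give
\[
|w_t|\le C_2H,\qquad|w_z+\mu H|\le CH/L,\qquad fw_y=-H,
\]
with constants independent of $L$. We take
\[
j_1=-B\mu^2H,\qquad j_2=-BC_2\,\mu H,\qquad j_3=-\frac H4\Big(1+\frac y{Y(t)}\Big).
\]
Then $|j|\le CH$ and
\[
j\cdot\nabla_fw\ge\Big(-BC_2\mu^2+BC_2\mu^2-\frac CL+\frac14\Big)H^2 .
\]
By \eqref{slow} and $f/Y\ge1/\delta$,
\[
\partial_tj_1+\partial_zj_2+f\partial_yj_3\le\Big(\frac CL-\frac14\Big)\frac H{\delta(t)} .
\]
Now fix $L$ so large that $C/L\le1/8$ in both inequalities. Then \eqref{cone} and \eqref{super} hold in this region.

\medskip\noindent
{\it Step 3: the singular part of the divergence.} There is none on $t=0$, since $j_1=0$ there. On $y=0$ it has density $2fj_3<0$. On the interface, with the normal $(-f,0,1)$, it has density
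\[
f\,(-\Psi_z+j_1-j_3)=f\,\big(-\Psi_z-B\mu^2H+\tfrac12H\big)
\]
with respect to $dt\,dz$, where $j_1,j_3$ are the values from Step 2. This is nonpositive by \eqref{flux}. Hence \eqref{super} holds outside the line $\{\lambda=0\}$, and $w$ is locally Lipschitz there.

\medskip\noindent
{\it Step 4: the line $\{\lambda=0\}$.} We have $q\le C/\omega(\lambda)$, and $1/\omega(\lambda)=O(\lambda^{-1})$ by \eqref{om}. So \eqref{P1} gives $w+H=O(\lambda^{-3})$. On the other hand, by $(A_3)$, the measure of $D\cap\{\lambda<\rho\}$ is $O(\rho^k)$ for every $k$. Therefore $w,H\in L_2(D_+)$. Let $\eta_\rho=\min\{1,(\lambda/\rho-1)_+\}$. Then
\[
\int_{D_+}(1+w^2)|\nabla_f\eta_\rho|^2dx\to0\quad\text{as }\rho\to0 .
\]
Multiplying $w$ and the test functions by $\eta_\rho$ shows that $w\in W_f(D_+)$ and that \eqref{super} holds in all of $D_+$.

Finally, in both regions $w\ge P(X,\lambda)$ and $|X-z|\le C_0\lambda$. So \eqref{P1} gives $w\ge c_1$ for $z\le\lambda$. In $U$ we have $w=P(X,s)$ with $X\ge Z(s)$, hence $w\le\varepsilon(s_0)$.
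\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $s_0$ so that $\varepsilon(s_0)\le c_1/2$, and take $A$ and $w$ from Lemma~\ref{barrier}. Let $g=\min\{1,z/\lambda\}$. Since $|\nabla_fg|\le2/\lambda$, the argument of Step 4 shows that $g\in W_f(D_+)$. The Poincar\'e inequality in $z$ and the Lax--Milgram theorem give a solution $u$ of \eqref{eq} in $D_+$ with $u-g\in W_f^0(D_+)$. By the weak maximum principle, $0\le u\le1$.

We have $1-w/c_1\le g$ in $D_+$. Thus $\phi=(1-u-w/c_1)_+$ satisfies $0\le\phi\le(g-u)_+$, and so $\phi\in W_f^0(D_+)$. Since $1-u-w/c_1$ is a subsolution, testing with $\phi$ gives $\phi=0$. In particular
\[
u\ge1-\varepsilon(s_0)/c_1\ge\tfrac12\quad\text{a.e. in }U.
\]

Extend $u$ oddly in $z$, and extend $A$ by the reflection $z\mapsto-z$. As $u$ has zero trace on $z=0$, the result is a weak solution in $D$ with $|u|\le1$. It satisfies $u\ge1/2$ in $U$ and $u\le-1/2$ in the mirror image of $U$. Both sets are open, and the origin is in their closures because $Z(s)\to0$. This proves the theorem.
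\end{proof}

\appendix
\section{Appendix}

The map below has a large derivative everywhere near the boundary of the half-plane, while its derivative along horizontal lines avoids a fixed sector. We use triadic doubling measures of the kind introduced by Kahane \cite{Ka}, and the Beurling--Ahlfors extension \cite{BA} with the Gaussian kernel, as in \cite{FKP}.

\begin{lemma}\label{block}
For every $\beta\in(0,1)$ there are a smooth map $\Theta:\mathbb R\times(0,\infty)\to\mathbb C$ of the variables $(z,\xi)$ and constants $c,C>0$ such that, with $q=|\Theta_z|$:
\begin{itemize}
\item[\rm(a)] $\Theta=z+i\xi$ for $\xi\ge1$, and $|\Theta-z-i\xi|\le C$ everywhere;
\item[\rm(b)] $|\nabla\Theta|\le Cq$, $\ |\nabla^2\Theta|\le Cq/\xi$ and $\im(\overline{\Theta_z}\Theta_\xi)\ge cq^2$;
\item[\rm(c)] $c\,\xi^{\beta-1}\le q\le C/\xi$ for $\xi\le1$;
\item[\rm(d)] $\im\Theta_z\le\frac{\sqrt3}2\,q$.
\end{itemize}
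\end{lemma}

\begin{proof}
We write $\approx$ for comparability with constants depending on $\beta$.

\medskip\noindent
{\it Step 1: two measures.} Choose $p\in(0,1/3)$ with $2p^3+(1-2p)^3=9^{-\beta}$. Let $m$ and $\nu$ be the $1$-periodic measures on $\mathbb R$ which give mass $1$ to $[0,1)$ and divide the mass of each triadic interval among its thirds in the proportions
\[
(p,\ 1-2p,\ p)\qquad\text{and}\qquad9^\beta\,(p^3,\ (1-2p)^3,\ p^3)
\]
respectively. The two outer proportions are equal, so adjacent triadic intervals of equal length have comparable masses. Hence both measures are doubling. For triadic $I$ with $|I|\le1$ we have $m(I)^3=|I|^{2\beta}\nu(I)$.

Let $m_\xi$ and $\nu_\xi$ be the masses of $[z-\xi,z+\xi]$. It follows that, for some $\gamma\in(0,\beta)$,
\begin{equation}\label{mnu}
\frac{m_\xi}{\nu_\xi}\approx\Big(\frac{\xi^\beta}{\nu_\xi}\Big)^{2/3},\qquad
\nu_\xi\le C\Big(\frac\xi{\xi'}\Big)^\gamma\nu_{\xi'}\qquad(0<\xi\le\xi'\le1).
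\end{equation}

\medskip\noindent
{\it Step 2: the extension of $\nu$.} Let $h(z)=\int_0^zd\nu$. The function $h(z)-z$ is odd and $1$-periodic. Let $g_\xi$ be the centred Gaussian density of variance $\xi^2$, and put
\[
M_k(z,\xi)=\int\Big(\frac{x-z}\xi\Big)^kg_\xi(x-z)\,d\nu(x),\qquad
\varphi(z,\xi)=(h*g_\xi)(z)+i\kappa\xi M_0 ,
\]
with $\kappa\in(0,1)$. Differentiation gives
\[
\varphi_z=M_0+i\kappa M_1,\qquad\varphi_\xi=M_1+i\kappa M_2.
\]
By doubling, $M_0\approx\nu_\xi/\xi$ and $|M_k|\le C_kM_0$. We fix $\kappa$ so that $|\arg\varphi_z|\le\pi/12$. We also have $|\nabla^2\varphi|\le CM_0/\xi$. Each of the intervals $[z-\xi,z-\xi/2]$ and $[z+\xi/2,z+\xi]$ has $\nu$-mass at least $c\nu_\xi$. Therefore
\[
\im(\overline{\varphi_z}\varphi_\xi)=\frac\kappa2\iint\frac{(x-x')^2}{\xi^2}\,g_\xi(x-z)g_\xi(x'-z)\,d\nu(x)\,d\nu(x')\ge cM_0^2 .
\]
Lastly, $|\varphi-h(z)|\le C\nu_\xi$ and $\im\varphi\approx\nu_\xi$, so
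\begin{equation}\label{dist}
|\varphi(z,\xi)-h(x)|\approx\nu_{\xi+|x-z|}\qquad\forall\,x\in\mathbb R.
\end{equation}

\medskip\noindent
{\it Step 3: a holomorphic factor.} For $\im\zeta>0$ define
\[
G(\zeta)=\frac{i\sqrt3}2+\frac i2\int_0^1\cot\pi(\zeta-h(x))\,dm(x).
\]
This function is holomorphic and $1$-periodic, and tends to $e^{i\pi/3}$ exponentially fast as $\im\zeta\to\infty$. Its real part is
\[
\re G(\zeta)=\frac1{2\pi}\int_{\mathbb R}\frac{\im\zeta}{|\zeta-h(x)|^2}\,dm(x)>0 .
\]
Let $\zeta=\varphi(z,\xi)$ with $\xi\le1$. We use \eqref{dist} and the bound $|\cot\pi\zeta'|\le C+C/\mathrm{dist}(\zeta',\mathbb Z)$ to get
\[
c\,\frac{m_\xi}{\nu_\xi}\le|G(\zeta)|\le C+C\sum_{k\ge0,\ 2^k\xi\le1}\frac{m_{2^k\xi}}{\nu_{2^k\xi}} .
\]
By \eqref{mnu} and $\gamma<\beta$, this implies
\begin{equation}\label{G}
c\,\xi^\beta/\nu_\xi\le|G(\varphi(z,\xi))|^{3/2}\le C\,\xi^\gamma/\nu_\xi .
\end{equation}

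The function $-iG^{3/2}$, taken with the principal branch, is periodic and tends to $1$ exponentially fast. Let $\Phi$ be its primitive with $\Phi(\zeta)-\zeta\to0$ as $\im\zeta\to\infty$. Put $\Theta_0=\Phi\circ\varphi$.

The Schwarz--Pick lemma gives $|G'|\le\re G/\im\zeta$, hence $|\Phi''|\le\frac32|\Phi'|/\im\zeta$. With Step 2 this proves (b) for $\Theta_0$. Next,
\[
|\arg(i\,\partial_z\Theta_0)|\le\tfrac32|\arg G|+|\arg\varphi_z|\le\tfrac{3\pi}4+\tfrac\pi{12}=\tfrac{5\pi}6,
\]
which is (d). By \eqref{G} and $|\varphi_z|\approx\nu_\xi/\xi$,
\[
c\,\xi^{\beta-1}\le|\partial_z\Theta_0|\le C\,\xi^{\gamma-1}\qquad(\xi\le1).
\]
This gives (c). It also shows that $\sup_z|\nabla\Theta_0|$ is integrable at $\xi=0$. So the remainder $E=\Theta_0-z-i\kappa\xi$, which is periodic in $z$, is bounded near $\xi=0$.

\medskip\noindent
{\it Step 4: truncation.} As $\xi\to\infty$, the remainder $E$ and its derivatives tend to zero exponentially fast, uniformly in $z$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $T$ the map
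\[
\Theta_1=z+i\kappa\xi+\chi(\xi-T+1)E
\]
still satisfies (b)--(d). By periodicity and compactness, $|\partial_z\Theta_1|\approx1$ for $\xi\ge1$. The map $\Theta(z,\xi)=T^{-1}\Theta_1(Tz,T\xi/\kappa)$ has all the required properties.
\end{proof}

\begin{lemma}\label{matrix}
Let $p,j\in\mathbb R^3$ and $H>0$ satisfy $|p|+|j|\le CH$ and $j\cdot p\ge cH^2$. Then the symmetric matrix
\[
a=\frac{j\otimes j}{j\cdot p}+I-\frac{p\otimes p}{|p|^2}
\]
satisfies $ap=j$, and its eigenvalues lie in $[\Lambda^{-1},\Lambda]$ with $\Lambda=\Lambda(c,C)$.
\end{lemma}

\begin{proof}
The identity $ap=j$ is immediate. Let $\zeta^\perp$ be the part of $\zeta$ orthogonal to $p$. Then
\[
a\zeta\cdot\zeta=\frac{(j\cdot\zeta)^2}{j\cdot p}+|\zeta^\perp|^2,
\]
which vanishes only for $\zeta=0$. By homogeneity we may take $H=1$. The admissible pairs $(p,j)$ then form a compact set on which $a$ is continuous, and the claim follows.
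\end{proof}

\end{document}
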